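\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\mathrm{law}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Sharp rates for EM schemes of stable SDEs]
{Sharp rates for Euler--Maruyama approximations of the invariant measure of stable SDEs with rough drift}
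\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time accuracy of Euler--Maruyama (EM) schemes for SDEs with additive $\alpha$-stable noise ($1<\alpha<2$) and an unbounded, dissipative, $\beta$-H\"older drift. Measurable drifts are included as the case $\beta=0$. With stable innovations and step size $\eta$, the Wasserstein-$1$ error is, uniformly in time, of order $\eta$ if $\beta>\frac12$, of order $\eta\log(1/\eta)$ if $\beta=\frac12$, and of order $\eta^{(\alpha-1+2\beta)/\alpha}$ if $\beta<\frac12$. With Pareto innovations the order $\eta^{2/\alpha-1}$ holds as soon as $\beta>\frac32-\alpha$. Adding one Gaussian vector to each Pareto innovation restores the long-time rates of the stable scheme. For the invariant measures we also treat a scale of stronger distances, which reaches total variation. Lower bounds show that all exponents are optimal in dimension $d\ge2$.
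\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(1,2)$ and let $(Z_t)_{t\ge0}$ be the L\'evy process in $\rd$ with $\E\e^{\iu\langle\zeta,Z_t\rangle}=\e^{-t|\zeta|^\alpha}$. Its L\'evy measure is $\nu(\mathrm dz)=C_{d,\alpha}|z|^{-d-\alpha}\dif z$. This paper compares the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
 \mathrm dX_t=b(X_t)\dif t+\mathrm dZ_t,\qquad X_0=x,
\end{equation}
with the EM scheme
\begin{equation}\label{EM}
 Y_0=x,\qquad Y_{n+1}=Y_n+\eta b(Y_n)+\eta^{1/\alpha}\xi_{n+1},
\end{equation}
where the $\xi_n$ are independent copies of a random vector $\xi$.

Let $\widetilde Z$ have the Pareto density $\alpha\sigma_{d-1}^{-1}|z|^{-d-\alpha}\mathbf 1_{\{|z|>1\}}$, where $\sigma_{d-1}$ is the area of the unit sphere. Let $G$ be an independent standard Gaussian vector, and put
\[
 \sigma^\alpha=\frac{\alpha}{\sigma_{d-1}C_{d,\alpha}},\qquad
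 \varsigma^2=\frac{\alpha}{d(2-\alpha)\sigma^2}.
\]
We consider three innovations and attach an exponent $p$ to each:
\[
\begin{array}{llll}
 \text{(S)}&\text{stable,}&\xi=Z_1,&p=1;\\[2pt]
 \text{(P)}&\text{Pareto,}&\xi=\widetilde Z/\sigma,&p=2/\alpha-1;\\[2pt]
 \text{(G)}&\text{Gaussian-corrected Pareto,}&\xi=\widetilde Z/\sigma+\varsigma G,\quad&p=1.
\end{array}
\]
Our goal is the exact order of the error, for large times, as a function of the regularity of $b$.

\subsection{Motivation, contribution and method}

The schemes (S) and (P) were analysed by Chen, Deng, Schilling and Xu \cite{CDSX}. For dissipative drifts with bounded first and second derivatives, they proved Wasserstein-$1$ bounds of order $\eta^{1-\epsilon}$ for (S) and $\eta^{2/\alpha-1}$ for (P), uniformly in time. They also showed that the second order is attained by the Ornstein--Uhlenbeck process. Chen, Jin, Xiao and Xu \cite{CJXX} obtained the same exponents for decreasing steps, and the exponent $1/\alpha$ for (S) with a Lipschitz drift. Chen, Xu, Zhang and Zhang \cite{CXZZ} treat H\"older coefficients and multiplicative noise, in a Wasserstein distance with bounded cost.

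More is known for bounded drifts, a finite time horizon and exact stable increments. For a $\beta$-H\"older drift, Fitoussi and Menozzi \cite{FM} proved the order $(\alpha-1+\beta)/\alpha$ for the densities; see Hao and Wu \cite{HW} for rougher drifts. Jourdain and Menozzi \cite{JM} recently reached the order $1-(1-2\beta)^+/\alpha$ for $\beta$-H\"older test functions. Their result is the closest to ours: the Wasserstein exponent we find for (S) already appears there, in that setting.

The contributions of this paper are the following.
\begin{enumerate}
\item For (S) we prove this exponent uniformly in time and for the invariant measures, with unbounded drifts and unbounded test functions. In particular, both $\eta^{1-\epsilon}$ in \cite{CDSX} and the Lipschitz exponent $1/\alpha$ in \cite{CJXX} improve to order one for constant steps. H\"older regularity above $\frac12$ is enough for this.
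\item For (P) we replace the two derivatives required in \cite{CDSX,CJXX} by the condition $\beta>\frac32-\alpha$. If $\alpha>\frac32$, the drift need not be continuous. For the invariant measures we also obtain the order $\eta^{2/\alpha-1}$ in total variation if $\beta>3-2\alpha$.
\item The scheme (G) needs no stable random variables, and it has order one for every $\alpha\in(1,2)$ if $\beta>\frac12$. In contrast, the exponent of (P) tends to $0$ as $\alpha\uparrow2$.
\item We prove matching lower bounds for all three schemes. They show that the thresholds $\frac12$ and $\frac32-\alpha$, and the logarithm at $\beta=\frac12$, cannot be removed. We are not aware of earlier weak lower bounds for these rough regimes.
\end{enumerate}

As in \cite{CDSX}, the global error is written as a sum of one-step errors. For a rough drift these errors are too large in absolute value, but they oscillate at the scale $\eta^{1/\alpha}$. We measure the oscillation with the free stable semigroup (Lemma~\ref{local}) and show that the law of the scheme averages it out (Lemma~\ref{average}). The invariant measures have no second moment, so the two steps together may use only one power of $1+|x|$. No heat kernel estimates for the SDE or the scheme are needed.

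Several ideas are borrowed. Gaussian compensation of small jumps is due to Asmussen and Rosi\'nski \cite{AR}, and Panloup \cite{Pan} used it for invariant measures. Lemma~\ref{average} is a weighted multiscale form of the smoothing argument of Debussche and Fournier \cite{DF}. It is combined with a splitting of the innovations, as in limit theorems in total variation \cite{BC}. We freeze the drift along its flow as in \cite{CMP}, and we prove contraction by the method of \cite{HM}; compare also \cite{Wan}. Weierstrass-type drifts were used for strong lower bounds in \cite{EMY}.

\subsection{Notation}

Put $V(x)=(1+|x|^2)^{1/2}$. For $\kappa\in[0,1]$ let
\[
 \|f\|_V=\sup_x\frac{|f(x)|}{V(x)},\qquad
 \|f\|_\kappa=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\kappa}.
\]
Let $\cH_\kappa$ be the set of Borel functions with $|h(x)-h(y)|\le|x-y|^\kappa+|x-y|$ for $x\neq y$, and define
\[
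 W_1(\mu,\mu')=\sup_{h\in\Lip(1)}|\mu(h)-\mu'(h)|,\qquad
 \cW_\kappa(\mu,\mu')=\sup_{h\in\cH_\kappa}|\mu(h)-\mu'(h)|.
\]
Every $\cW_\kappa$ dominates $W_1$. Moreover, $\cW_0$ dominates $\|\mu-\mu'\|_{\rm TV}=\sup_B|\mu(B)-\mu'(B)|$. A function is called \emph{regular} if it is smooth and all its derivatives of positive order are bounded.

We write $P_t$ for the semigroup of $X$. The semigroup, generator and density of $Z$ are $T_t$, $L$ and $q_t$. Further,
\[
 \Phi_s(y)=y+sb(y),\qquad \Pi f(y)=\E f(y+\eta^{1/\alpha}\xi),\qquad Qf=(\Pi f)\circ\Phi_\eta ,
\]
so that $Q$ is the transition operator of \eqref{EM}.

We use the classical estimates \cite{BG,CZ}
\[
 q_t(z)\asymp t(t^{1/\alpha}+|z|)^{-d-\alpha},\qquad
 |\nabla^jq_t(z)|\lesssim t(t^{1/\alpha}+|z|)^{-d-\alpha-j}.
\]
By scaling, $\alpha t\,\partial_tq_t=-\Div(zq_t)$. Hence
\begin{equation}\label{kernel}
 \int|z|^a\,|\nabla^j\partial_t^iq_t(z)|\dif z\lesssim t^{(a-j)/\alpha-i},\qquad a\in[0,1],\ i\in\{0,1\},\ j\ge0.
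\end{equation}
For $t\le2$, the operator $\nabla^jL^iT_t$ therefore has norm $\lesssim t^{-j/\alpha-i}$, for both $\|\cdot\|_\infty$ and $\|\cdot\|_V$. For $t\le2$ and $h\in\cH_\kappa$ we also get
\begin{equation}\label{smooth}
 \|h-T_th\|_\infty\lesssim t^{\kappa/\alpha},\qquad
 \|\nabla^jL^iT_th\|_\infty\lesssim t^{(\kappa-j)/\alpha-i}\quad(i+j\ge1).
\end{equation}
Mollification at the scale $\delta\in(0,1]$ is denoted by $h^\delta=T_{\delta^\alpha}h$. If $h\in\cH_\kappa$, then $h^\delta$ is regular and belongs to $\cH_\kappa$, and $h-h^\delta\to0$ boundedly and almost everywhere as $\delta\to0$.

\subsection{Assumptions and main results}

\begin{assA}
The drift $b$ is Borel, and there are $\beta\in[0,1)$, $\theta_1,\theta_2>0$ and $K\ge0$ such that, for all $x\ne y$,
\begin{align}
 \langle b(x)-b(y),x-y\rangle&\le-\theta_1|x-y|^2+K,\label{diss}\\
 |b(x)-b(y)|&\le\theta_2\bigl(|x-y|^\beta+|x-y|\bigr).\label{hol}
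\end{align}
\end{assA}

Condition \eqref{diss} is the dissipativity condition of \cite{CDSX}. A Lipschitz drift satisfies \eqref{hol} for every $\beta$. The case $\beta=0$ covers $-x$ plus any bounded Borel vector field. The mollified drifts $b^\delta$ satisfy \eqref{diss} and \eqref{hol} with the same constants.

For bounded Borel drifts, \eqref{SDE} has a weak solution which is unique in law and Markov; see \cite{TTW} for $d=1$ and \cite{CW} for $d\ge2$. By localisation the same holds for drifts of linear growth, and hence under Assumption A. The invariant measures of \eqref{SDE} and \eqref{EM} are denoted by $\mu$ and $\mu_\eta$; see Propositions~\ref{ergX} and~\ref{ergY}.

For $\kappa\in[0,\beta]$ set
\begin{equation}\label{rate}
 \gamma=\alpha-1+\beta,\qquad p_\kappa=\frac{\gamma+\kappa}{\alpha},\qquad
 \rho_\kappa(\eta)=\begin{cases}\eta^{\min\{p,\,p_\kappa\}},&p_\kappa\ne p,\\ \eta^{p}\log(1/\eta),&p_\kappa=p.\end{cases}
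\end{equation}
Constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $d,\alpha,\beta,\kappa,\theta_1,\theta_2,K$ and an upper bound for $|b(0)|$, unless we indicate otherwise.

\begin{theorem}\label{main}
Under Assumption A there are constants $C$ and $\eta_0\in(0,\frac14]$ such that the following holds for all $\eta\le\eta_0$.
\begin{enumerate}
\item For the schemes \textup{(S)} and \textup{(P)}, all $x\in\rd$ and all $N\ge1$,
\[
 W_1\bigl(\law(X_{N\eta}),\law(Y_N)\bigr)\le C(1+|x|)\,\rho_\beta(\eta).
\]
For the scheme \textup{(G)} the same bound holds whenever $N\eta\ge1$.
\item For all three schemes and $\kappa\in[0,\beta]$,
\[
 \cW_\kappa(\mu,\mu_\eta)\le C\rho_\kappa(\eta).
\]
In particular, $W_1(\mu,\mu_\eta)\le C\rho_\beta(\eta)$ and $\|\mu-\mu_\eta\|_{\rm TV}\le C\rho_0(\eta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
Fix one of the three schemes and $0\le\kappa\le\beta<1$. If $p_\kappa=p$, assume that $\kappa>0$. There are $c,\theta_1,\theta_2,K>0$ such that the class $\mathcal B$ of drifts satisfying \eqref{diss}, \eqref{hol} and $|b(0)|\le\theta_2$ has the following properties.
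\begin{enumerate}
\item For every small $\eta$, some $b\in\mathcal B$ has $\cW_\kappa(\mu,\mu_\eta)\ge c\rho_\kappa(\eta)$. If $\beta>0$, one drift serves for all small $\eta$.
\item Let $\kappa=\beta$ and $d\ge2$. For every small $\eta$, some $b\in\mathcal B$ has $W_1(\mu,\mu_\eta)\ge c\rho_\beta(\eta)$. If $\beta>0$, one drift serves for a sequence $\eta_j\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For (S) and (G), $\rho_\beta(\eta)=\eta$ exactly when $\beta>\frac12$. For (P), $\rho_\beta(\eta)=\eta^{2/\alpha-1}$ exactly when $\beta>\frac32-\alpha$. Theorem~\ref{lower} leaves two points open. One is the optimal $W_1$-rate for $d=1$ when $p_\beta\le p$. The other is whether the logarithm is needed when $\kappa=0$ and $p_0=p$, which can only happen for (P).
\end{remark}

Section~\ref{sec:proof} derives Theorem~\ref{main} from two lemmas, which are proved in Section~\ref{sec:flow}. Appendix~\ref{app:A} proves the statements of the next subsection, and Appendix~\ref{app:B} proves Theorem~\ref{lower}.

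\subsection{Auxiliary propositions}

Assumption A is in force from now on. Let $P^\delta_t$ be the semigroup of \eqref{SDE} with $b$ replaced by $b^\delta$.

\begin{proposition}\label{ergX}
For regular $h$ and $t>0$, we have $P_t^\delta h-P_th\to0$ boundedly and pointwise as $\delta\to0$. The process $X$ has a unique invariant probability measure $\mu$. It is absolutely continuous, and $W_1(\law(X_t),\mu)\lesssim \e^{-\lambda t}\int|x-y|\,\mu(\mathrm dy)<\infty$ for some $\lambda>0$.
\end{proposition}

\begin{proposition}\label{ergY}
There is $\eta_0\in(0,\frac14]$ such that, for $\eta\le\eta_0$, we have $\sup_n\E V(Y_n)\lesssim V(x)$ and the chain has a unique invariant probability measure $\mu_\eta$. This measure is absolutely continuous and $\mu_\eta(V)\lesssim1$. Moreover, $\E F(Y_n)\to\mu_\eta(F)$ whenever $\|F\|_V<\infty$.
\end{proposition}

\begin{lemma}\label{noise}
Each of the three innovations has the following properties.
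\begin{enumerate}
\item[(a)] The sums $S_i=\eta^{1/\alpha}(\xi_1+\dots+\xi_i)$ satisfy $\Pp(\max_{i\le m}|S_i|>u)\lesssim m\eta u^{-\alpha}$. In particular, $\|\Pi^mf\|_V\lesssim\|f\|_V$ if $m\eta\le1$.
\item[(b)] If $\|f\|_V<\infty$, then $\Pi f$ is locally Lipschitz and $|\nabla\Pi f|\lesssim\eta^{-1/\alpha}\|f\|_VV$ a.e. There is a constant $\pi\in(0,1)$ such that $\Pi^2=\pi T_\eta+(1-\pi)\Pi'$, where $\Pi'$ is the transition operator of a random walk which also satisfies \textup{(a)}.
\item[(c)] For regular $f$ and $\tau\ge\eta$,
\[
 \|(\Pi-T_\eta)f\|_\infty\lesssim(\eta/\tau)^{1+p}\sum_{j=1}^4\tau^{j/\alpha}\|\nabla^jf\|_\infty .
\]
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

In this section we may assume that
\begin{equation}\label{wlog}
 0\le\kappa\le\beta<\alpha p .
\end{equation}
This is automatic if $p=1$. For (P) with $\beta\ge2-\alpha$, choose $\beta'\ge0$ in $(3-2\alpha,2-\alpha)$ and replace $(\beta,\kappa)$ by $(\beta',\kappa\wedge\beta')$. Then \eqref{hol} holds with $2\theta_2$, we have $\cH_\kappa\subset2\cH_{\kappa\wedge\beta'}$, and the rate is $\eta^p$ before and after the replacement. We abbreviate $\rho=\rho_\kappa(\eta)$.

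\subsection{Auxiliary lemmas}

For a bounded regular function $g$ put
\[
 \sM_\kappa(g)=\|g\|_\infty+\sup_{0<\eps\le1}\eps^{(1-\kappa)/\alpha}\|LT_\eps g\|_\infty .
\]
This plays the role of a H\"older norm of order $\alpha-1+\kappa$. Indeed, $g=T_tg-\int_0^tT_{\eps/2}LT_{\eps/2}g\dif\eps$ and $\|T_\eps f\|_a\lesssim\eps^{-a/\alpha}\|f\|_\infty$. So for fixed $a\in[0,1]$ with $a<\alpha-1+\kappa$, and for $t\in(0,1]$,
\begin{equation}\label{interp}
 \|g\|_a\lesssim t^{-a/\alpha}\|g\|_\infty+t^{(\alpha-1+\kappa-a)/\alpha}\,\sM_\kappa(g).
\end{equation}

The first lemma concerns the SDE. Its constants do not depend on the derivatives of $b$ and $h$.

\begin{lemma}\label{regular}
Let $b$ and $h$ be regular, and put $g_t=\nabla P_th$. There is a constant $\lambda>0$ for which the following holds.
\begin{enumerate}
\item If $h\in\Lip(1)$, then for all $t>0$
\[
 \|g_t\|_\infty\lesssim\e^{-\lambda t},\qquad
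 \|g_t\|_\beta\lesssim(t\wedge1)^{-\beta/\alpha}\e^{-\lambda t},\qquad
 \sM_\beta(g_t)\lesssim(t\wedge1)^{-\gamma/\alpha}\e^{-\lambda t}.
\]
\item If $h\in\cH_\kappa$ with $\kappa\le\beta$, then $\sup_{t>0}\sM_\kappa\bigl(\int_0^tg_s\dif s\bigr)\lesssim1$.
\end{enumerate}
\end{lemma}

The second lemma concerns the scheme. Call $a:[0,1]\to(0,\infty)$ \emph{admissible} if $a(\eps)$ is non-increasing and $(\eps+\eta)a(\eps)$ is non-decreasing.

\begin{lemma}\label{average}
Let $\eta\le\eta_0$, let $a$ be admissible, and let $F$ be a Borel function with $\|T_\eps F\|_V\le a(\eps)$ for all $\eps\in[0,1]$. Put $I(a)=\int_\eta^1\eps^{\gamma/\alpha-1}a(\eps)\dif\eps$. Then
\[
 |\E F(Y_n)|\lesssim V(x)\bigl(a(n\eta\wedge1)+I(a)\bigr)\quad(n\ge0),\qquad
 |\mu_\eta(F)|\lesssim a(1)+I(a).
\]
\end{lemma}

Let $\eta_*=\eta$ if $\kappa>0$, and $\eta_*=\eta\log(1/\eta)$ if $\kappa=0$. We shall apply Lemma~\ref{average} to positive combinations of constants and of the admissible functions
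\[
 a_1(\eps)=\eta_*(\eps+\eta)^{(\kappa-1)/\alpha},\qquad
 a_2(\eps)=\eta(\eps+\eta)^{\kappa/\alpha-1},\qquad
 a_3(\eps)=\eta^p(\eps+\eta)^{\kappa/\alpha-p}.
\]
They satisfy
\begin{equation}\label{Ia}
 a_i(1)+I(a_i)\lesssim\rho,\qquad i=1,2,3.
\end{equation}
Indeed, $I(a_3)\le\eta^p\int_\eta^1\eps^{p_\kappa-p-1}\dif\eps\lesssim\rho$ and $a_2\le a_3$. If $\kappa>0$, then $a_1\lesssim a_2$. If $\kappa=0$, then
$a_1(1)+I(a_1)\lesssim\eta^{\min\{1,\,p_0+1-1/\alpha\}}\log^2(1/\eta)\lesssim\eta^{p_0}$, because $p_0<1$ and $\alpha>1$.

The next lemma isolates the cancellation in the one-step error.

\begin{lemma}\label{osc}
Let $0<s\le\eta$, $\eps\in[0,1]$ and $\|c\|_\beta\le1$.
\begin{enumerate}
\item If $f\in C^1$, $\|f\|_\kappa\le1$ and $\|\nabla f\|_\infty\le s^{(\kappa-1)/\alpha}$, then
\[
 \|T_\eps[c\,(f\circ\Phi_s-f)]\|_V\lesssim\rho+a_1(\eps).
\]
\item If $g$ is regular and $\sM_\kappa(g)\le1$, then $\|T_\eps[c\,(T_sg-g)]\|_V\lesssim\rho+a_1(\eps)$.
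\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta\in(0,1]$, call $F$ a \emph{$\delta$-atom} if $F=\Div H+E$ with $H\in C^1$ and
\[
 \|F\|_V\lesssim\delta^{\kappa-1},\qquad\|H\|_V\lesssim\delta^\kappa,\qquad\|E\|_V\lesssim\delta^{\beta+\kappa-1}.
\]
In that case $cF$ is also a $\delta$-atom. This follows from \eqref{smooth} and
\[
 cF=\Div(c^\delta H)-H\cdot\nabla c^\delta+c^\delta E+(c-c^\delta)F .
\]
If $\eps^{1/\alpha}\le\delta$ we use the bound on $\|cF\|_V$. Otherwise we move the divergence onto $q_\eps$. In both cases
\[
 \|T_\eps(cF)\|_V\lesssim\delta^{\beta+\kappa-1}+\frac{\delta^\kappa}{\delta+\eps^{1/\alpha}} .
\]
Let $\delta_j=(2^js)^{1/\alpha}$ for $0\le j\le J$, where $2^Js\in(\frac12,1]$. Summing geometric series and using $s\le\eta$, we get
\[
 s\sum_j\delta_j^{\beta+\kappa-1}\lesssim\rho,\qquad
 s\sum_j\frac{\delta_j^\kappa}{\delta_j+\eps^{1/\alpha}}\lesssim a_1(\eps).
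\]
For $\kappa=0$, the second sum is bounded by $J+1$ times its first term. It thus suffices to write $(f\circ\Phi_s-f)/s$ and $(T_sg-g)/s$ as sums of $\delta_j$-atoms, with at most two atoms for each $j$.

(1) Decompose
\[
 f=(f-f^{\delta_0})+\sum_{j=1}^J(f^{\delta_{j-1}}-f^{\delta_j})+f^{\delta_J}.
\]
Each piece $\phi$ satisfies $\|\phi\|_\infty\lesssim\delta^\kappa$ and $\|\nabla\phi\|_\infty\lesssim\delta^{\kappa-1}$, with $\delta=\delta_0,\delta_j,\delta_J$ respectively. We claim that $F=(\phi\circ\Phi_s-\phi)/s$ is a $\delta$-atom.

The bound on $F$ follows from $|b|\lesssim V$. Put $\Psi_\tau(y)=y+\tau b^\delta(y)$. Then $|\phi\circ\Phi_s-\phi\circ\Psi_s|\lesssim s\delta^{\beta+\kappa-1}$. Moreover,
\[
 \partial_\tau(\phi\circ\Psi_\tau)
 =\Div\bigl(b^\delta\,\phi\circ\Psi_\tau\bigr)-(\Div b^\delta)\,\phi\circ\Psi_\tau
 -\tau\bigl\langle(\nabla b^\delta)b^\delta,(\nabla\phi)\circ\Psi_\tau\bigr\rangle .
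\]
We have $\|\nabla b^\delta\|_\infty\lesssim\delta^{\beta-1}$ and $\tau\le s\le\delta$. So the last two terms are $O(\delta^{\beta+\kappa-1}V)$. The claim follows with $H=s^{-1}\int_0^sb^\delta\,\phi\circ\Psi_\tau\dif\tau$.

(2) Let $\phi=(T_sg-g)/s=s^{-1}\int_0^sLT_\tau g\dif\tau$. Then $\|\phi\|_\infty\lesssim\delta_0^{\kappa-1}$ and $\|\phi^{\delta_j}\|_\infty\le\delta_j^{\kappa-1}$. We write
\[
 \phi=(I-T_s)\phi+\sum_{j=0}^{J-1}(I-T_{2^js})\phi^{\delta_j}+\phi^{\delta_J}.
\]
The last term is a $\delta_J$-atom with $H=0$. The other terms are atoms with $E=0$. Indeed, for bounded regular $\psi$,
\[
 (I-T_{\delta^\alpha})\psi=\Div H,\qquad
 H=-\E\Bigl[Z_{\delta^\alpha}\int_0^1\psi(\cdot+\tau Z_{\delta^\alpha})\dif\tau\Bigr],
\]
and $\|H\|_\infty\lesssim\delta\|\psi\|_\infty$.
\end{proof}

The one-step errors are built from the three quantities
\begin{gather*}
 B_s[h]=h-(T_sh)\circ\Phi_s,\qquad D[f]=\eta^{-1}(\Pi-T_\eta)f,\\
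 R_s[g]=b\cdot(T_sg)\circ\Phi_s-\bigl(T_s(b\cdot g)\bigr)\circ\Phi_s .
\end{gather*}

\begin{lemma}\label{local}
Let $0<s\le\eta$ and $\eps\in[0,1]$. Let $h\in\cH_\kappa$, let $f$ be regular, and put $g=\nabla f$. Then
\begin{align}
 \|T_\eps B_s[h]\|_V&\lesssim\rho+a_1(\eps)+a_2(\eps),\label{B}\\
 \|T_\eps R_s[g]\|_V&\lesssim\sM_\kappa(g)\bigl(\rho+a_1(\eps)\bigr)+\|g\|_\kappa\,a_2(\eps),\label{R}\\
 \|T_\eps(D[f]\circ\Phi_\eta)\|_V&\lesssim M\bigl(\rho+a_1(\eps)+a_3(\eps)\bigr),\label{D}
\end{align}
where $M=\min\{\sM_\kappa(g),\ \eta^{-(\alpha-1+\kappa)/\alpha}\|g\|_\infty\}$.
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{B}.} By \eqref{smooth}, $|B_s[T_1h]|\lesssim sV$ and $\|h-T_1h\|_\kappa\lesssim1$. We may therefore assume that $\|h\|_\kappa\le1$. Write
\[
 B_s[h]=(h-T_sh)-\bigl((T_sh)\circ\Phi_s-T_sh\bigr).
\]
Lemma~\ref{osc}(1), with $c=1$, applies to the second term. For the first term, \eqref{smooth} gives
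\[
 \|T_\eps(h-T_sh)\|_\infty\lesssim\min\{s^{\kappa/\alpha},s\eps^{\kappa/\alpha-1}\}\lesssim a_2(\eps).
\]

\emph{Proof of \eqref{R}.} Write $b=\bar b+c$ with $\bar b=T_1b$. Then $\|c\|_\beta+\|\nabla\bar b\|_\infty+\|L\bar b\|_\infty\lesssim1$. We split $R_s[g]=R'+R''$ accordingly, leaving $\Phi_s$ unchanged. With $w=\Phi_s(y)$,
\begin{align*}
 R'(y)={}&\langle\bar b(y)-\bar b(w),T_sg(w)\rangle+\langle\bar b(w)-T_s\bar b(w),g(w)\rangle\\
 &+\E\langle\bar b(w)-\bar b(w+Z_s),\,g(w+Z_s)-g(w)\rangle .
\end{align*}
The first two terms are $O(s\|g\|_\infty V(y))$. The third is bounded by a constant times $\|g\|_a\E[|Z_s|(1\wedge|Z_s|^a)]$, for any $a\in[0,1]$.

If $\kappa>0$, take $a$ strictly between $\alpha-1$ and $\min\{1,\alpha-1+\kappa\}$. The expectation is then $O(s)$, since $q_s(z)\lesssim s|z|^{-d-\alpha}$. If $\kappa=0$, take $a=(\gamma-1)^+<\alpha-1$. The expectation is then $O(s^{(1+a)/\alpha})=O(s^{p_0})$. In both cases \eqref{interp} gives $\|R'\|_V\lesssim\sM_\kappa(g)\rho$.

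The remaining part is
\[
 R''=c\cdot\bigl((T_sg)\circ\Phi_s-T_sg\bigr)+c\cdot(T_sg-g)+B_s[c\cdot g].
\]
Its three terms are bounded by Lemma~\ref{osc}(1), Lemma~\ref{osc}(2) and \eqref{B}, respectively. Here we use $\|c\cdot g\|_\kappa\lesssim\|g\|_\kappa\lesssim\sM_\kappa(g)$.

\emph{Proof of \eqref{D}.} Whichever term attains the minimum in $M$, we have $\|g\|_\infty\le M$ and
\[
 \|g-T_\eta g\|_\infty\lesssim M\eta^{1+(\kappa-1)/\alpha},\qquad
 \|LT_\tau g\|_\infty\lesssim M\tau^{(\kappa-1)/\alpha}\quad(\eta/2\le\tau\le1).
\]
Consequently $\|\nabla^jLT_\tau f\|_\infty\lesssim M\tau^{(\kappa-j)/\alpha}$ for $1\le j\le5$ and $\tau\in[\eta,1]$. For $i=0,1$, Lemma~\ref{noise}(c) now yields
\[
 \|\nabla^iD[LT_\tau f]\|_\infty\lesssim M\eta^p\tau^{(\kappa-i)/\alpha-p-1},\qquad
 \|\nabla^iD[T_1f]\|_\infty\lesssim M\eta^p .
\]
We have $T_\eps f=T_1f-\int_\eps^1LT_\tau f\dif\tau$, and $\kappa<\alpha p$ by \eqref{wlog}. Hence
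\begin{equation}\label{Deps}
 \|\nabla^iD[T_\eps f]\|_\infty\lesssim M\eta^p\eps^{(\kappa-i)/\alpha-p},\qquad\eta\le\eps\le1 .
\end{equation}
Since $\xi$ and $Z_1$ have first moments, we also have
\[
 \|\nabla^iD[f-T_\eta f]\|_\infty\lesssim\eta^{(1-i)/\alpha-1}\|g-T_\eta g\|_\infty\lesssim M\eta^{(\kappa-i)/\alpha}.
\]
Adding \eqref{Deps} with $\eps=\eta$ gives $\|\nabla^iD[f]\|_\infty\lesssim M\eta^{(\kappa-i)/\alpha}$, and therefore $\|D[f]\|_\kappa\lesssim M$.

The operators $D$ and $T_\eps$ commute. So these bounds show that $\|T_\eps D[f]\|_\infty\lesssim Ma_3(\eps)$ for all $\eps\in[0,1]$. They also allow us to apply Lemma~\ref{osc}(1), with $s=\eta$ and $c=1$, to $D[f]\circ\Phi_\eta-D[f]$. This proves \eqref{D}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of part \textup{(1)}]
Take $\kappa=\beta$ and put $t_*=N\eta$. It suffices to consider regular $h\in\Lip(1)$. Let $u_t=P_t^\delta h$ and $g_t=\nabla u_t$, so that $\partial_tu_t=Lu_t+b^\delta\cdot g_t$. Differentiating $s\mapsto(T_su_{t+\eta-s})\circ\Phi_s$ gives
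\[
 Qu_t-u_{t+\eta}=\eta D[u_t]\circ\Phi_\eta+\int_0^\eta R_s[g_{t+\eta-s}]\dif s
 +\int_0^\eta T_s\bigl((b-b^\delta)\cdot g_{t+\eta-s}\bigr)\circ\Phi_s\dif s .
\]
Evaluate this at $Y_n$ with $t=(N-1-n)\eta$, take expectations, and sum over $0\le n<N$. The left-hand sides add up to $\E h(Y_N)-P^\delta_{t_*}h(x)$. Denote the three sums on the right by $\Sigma_D$, $\Sigma_R$ and $\Sigma_\delta$.

For fixed $N$ and $\eta$, we have $\Sigma_\delta\to0$ as $\delta\to0$. This follows by bounded convergence, because $Z_s$ has a density.

For the other sums we use the following elementary bound, valid for fixed $\theta,\theta'\in[0,1)$:
\begin{equation}\label{beta}
 \int_0^{t_*}w_\theta(t_*-v)(v\wedge1)^{-\theta'}\dif v\lesssim(t_*\wedge1)^{1-\theta-\theta'},
 \qquad w_\theta(t):=(t\wedge1)^{-\theta}\e^{-\lambda t}.
\end{equation}
Put $v=n\eta+s$ and note that $a_i(n\eta\wedge1)\le2a_i(v\wedge1)$. Lemmas~\ref{regular} and~\ref{average}, together with \eqref{R} and \eqref{Ia}, give
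\[
 |\Sigma_R|\lesssim V(x)\int_0^{t_*}\Bigl[w_{\gamma/\alpha}(t_*-v)\bigl(\rho+a_1(v\wedge1)\bigr)+w_{\beta/\alpha}(t_*-v)\,a_2(v\wedge1)\Bigr]\dif v .
\]
For the term with $a_1$, apply \eqref{beta} with $\theta'=(1-\beta)/\alpha=1-\gamma/\alpha$. For the term with $a_2$, apply it with $\theta'=1-\beta/\alpha$ if $\beta>0$, and integrate directly if $\beta=0$. Both terms are $O(\eta_*)$. Hence $|\Sigma_R|\lesssim V(x)\rho$.

For (S) we have $\Sigma_D=0$. In the other two cases, the constant $M$ in \eqref{D} for $f=u_t$ satisfies $M\lesssim w_{\gamma/\alpha}(t+\eta)$ by Lemma~\ref{regular}. This includes $t=0$. Arguing as above,
\[
 |\Sigma_D|\lesssim V(x)\Bigl(\rho+\int_0^{t_*}w_{\gamma/\alpha}(t_*-v)\,a_3(v\wedge1)\dif v\Bigr).
\]
For (P), \eqref{beta} bounds the integral by $C\eta^p(t_*\wedge1)^{1/\alpha-p}\le C\eta^p$, since $p<1/\alpha$. For (G) we have $a_3=a_2$, and the integral is $O(\eta_*)$ when $t_*\ge1$.

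These bounds are uniform in $\delta$. Letting $\delta\to0$ and using Proposition~\ref{ergX} completes the proof.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Both $\mu$ and $\mu_\eta$ are absolutely continuous, so it suffices to consider regular $h\in\cH_\kappa$. Let $f=\int_0^tP^\delta_sh\dif s$ and $g=\nabla f$. Then $\sM_\kappa(g)\lesssim1$ by Lemma~\ref{regular}(2), and
\[
 \mathcal Af:=Lf+b\cdot g=P_t^\delta h-h+(b-b^\delta)\cdot g .
\]
Differentiating $s\mapsto(T_sf)\circ\Phi_s$ gives
\begin{equation}\label{poisson}
 Qf-f=\eta D[f]\circ\Phi_\eta+\int_0^\eta\bigl(R_s[g]+(T_s\mathcal Af)\circ\Phi_s\bigr)\dif s .
\end{equation}
Define $\bar\mu_\eta(F)=\eta^{-1}\int_0^\eta\mu_\eta((T_sF)\circ\Phi_s)\dif s$. This is an absolutely continuous probability measure with a finite first moment.

Integrate \eqref{poisson} against $\mu_\eta$. The left-hand side vanishes. Lemmas~\ref{average} and~\ref{local} and \eqref{Ia} then give $|\bar\mu_\eta(\mathcal Af)|\lesssim\rho$. Let first $\delta\to0$ and then $t\to\infty$. By Proposition~\ref{ergX},
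\[
 |\mu(h)-\bar\mu_\eta(h)|\lesssim\rho .
\]
Finally, $\mu_\eta(h)-\bar\mu_\eta(h)=\eta^{-1}\int_0^\eta\mu_\eta(B_s[h])\dif s$. This is $O(\rho)$ by \eqref{B}, Lemma~\ref{average} and \eqref{Ia}.
\end{proof}

\section{Deterministic flows and the proofs of Lemmas \ref{regular} and \ref{average}}\label{sec:flow}

Both proofs compare the process with the noiseless dynamics plus free noise. The comparison involves only increments of $b$, and this is what allows $b$ to be unbounded.

\subsection{Short-time estimates for the SDE \eqref{SDE}}

Let $b$ and $h$ be regular, with $h\in\cH_\kappa$. In this subsection and the next, $\kappa$ is any number in $[0,1]$. Differentiating the flow of \eqref{SDE} shows that $u_t=P_th$ is regular, locally uniformly in $t$. It solves $\partial_tu_t=Lu_t+b\cdot g_t$, where $g_t=\nabla u_t$.

Fix $x_0$ and let $\dot x_s=b(x_s)$. Differentiating $s\mapsto T_su_{t-s}(y+x_s)$ gives
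\[
 u_t(y+x_0)=T_th(y+x_t)+\int_0^tT_s\bigl[(b-b(x_s))\cdot g_{t-s}\bigr](y+x_s)\dif s .
\]
Apply $\nabla$ or $\nabla LT_\eps$ in the variable $y$, and then set $y=0$. By \eqref{hol}, \eqref{kernel} and \eqref{smooth}, and since $x_0$ is arbitrary, we obtain for $t,\eps\in(0,1]$
\begin{align}
 \|g_t\|_\infty&\lesssim t^{(\kappa-1)/\alpha}+\int_0^ts^{(\beta-1)/\alpha}\|g_{t-s}\|_\infty\dif s,\notag\\
 \|LT_\eps g_t\|_\infty&\lesssim(t+\eps)^{(\kappa-1)/\alpha-1}+\int_0^t(s+\eps)^{(\beta-1)/\alpha-1}\|g_{t-s}\|_\infty\dif s.\label{second}
\end{align}
The singularities in the first inequality are integrable because $\alpha>1$. The singular Gronwall lemma therefore yields
\begin{equation}\label{grad}
 \|g_t\|_\infty\lesssim t^{(\kappa-1)/\alpha},\qquad0<t\le1 .
\end{equation}
The case $\kappa=0$ implies that $\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm TV}\lesssim t^{-1/\alpha}|x-y|$ for $t\le1$.

\subsection{Contraction}

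We first show that for every $R>0$ there is $\epsilon_R>0$ such that
\begin{equation}\label{overlap}
 \|P_1(x,\cdot)-P_1(y,\cdot)\|_{\rm TV}\le1-\epsilon_R\qquad\text{whenever }|x-y|\le R .
\end{equation}
Choose $r_0\in(0,1]$ such that the total variation distance is at most $\frac12$ at all times in $[\frac12,1]$ when the starting points are within $2r_0$.

Run two solutions $X,X'$ from $x,y$ with independent noises, and put $\bar Z=Z-Z'$. For $\tau\le\frac12$, \eqref{hol} and Gronwall's lemma give
\[
 |X_\tau-X'_\tau-(x-y+\bar Z_\tau)|\lesssim\tau\Bigl(1+R+\sup_{s\le\tau}|\bar Z_s|\Bigr).
\]
For small $\tau$, depending on $R$, the left-hand side exceeds $r_0$ with probability $O(\tau^{1+\alpha})$. On the other hand, the lower bound for $q_{2\tau}$ gives $\Pp(|x-y+\bar Z_\tau|\le r_0)\ge c_R\tau$. Hence $\Pp(|X_\tau-X'_\tau|\le2r_0)\ge c_R\tau/2$ for some $\tau=\tau(R)$. The Markov property now gives \eqref{overlap}.

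Next, comparison with the solutions of $\dot x_s=b(x_s)$ shows that $\E|X_1-X_1'|\lesssim1+|x-y|$ under \emph{any} coupling. Under the synchronous coupling, \eqref{diss} gives
\[
 |X_t-X_t'|\le\e^{-\theta_1t}|x-y|+\sqrt{K/\theta_1}.
\]
Fix $t_0\ge1$ with $\e^{-\theta_1t_0}\le\frac14$, and let $R=1+4\sqrt{K/\theta_1}$. For $a>0$ consider the distance $\mathsf d(x,y)=\mathbf 1_{\{x\ne y\}}+a|x-y|$.

If $|x-y|>R$, the synchronous coupling gives
\[
 \mathsf d(X_{t_0},X'_{t_0})\le1+\tfrac a2|x-y|\le\frac{1+aR/2}{1+aR}\,\mathsf d(x,y).
\]
If $0<|x-y|\le R$, use a maximal coupling at time $1$ and the synchronous coupling afterwards. For small $a$,
\[
 \E\,\mathsf d(X_{t_0},X'_{t_0})\le1-\epsilon_R+Ca(1+R)\le(1-\epsilon_R/2)\,\mathsf d(x,y).
\]
Thus $P_{t_0}$ strictly contracts the Lipschitz seminorm associated with $\mathsf d$. Intermediate times are handled by the synchronous coupling. It follows that $P_th\in C\e^{-\lambda t}\cH_0$ for all $t\ge0$. Applying \eqref{grad} with $\kappa=0$ on the last unit of time, we conclude that
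\begin{equation}\label{decay}
 \|g_t\|_\infty\lesssim(t\wedge1)^{(\kappa-1)/\alpha}\e^{-\lambda t},\qquad t>0 .
\end{equation}

\subsection{Proof of Lemma \ref{regular}}

(1) The first bound is \eqref{decay} with $\kappa=1$. For $t\le1$, \eqref{second} gives
\[
 \|LT_\eps g_t\|_\infty\lesssim(t+\eps)^{-1}+\eps^{(\beta-1)/\alpha}\lesssim t^{-\gamma/\alpha}\eps^{(\beta-1)/\alpha}.
\]
This is the third bound, and the second follows from \eqref{interp}. For $t>1$, apply these bounds at time $1$ to $P_{t-1}h$, whose Lipschitz constant is $O(\e^{-\lambda t})$.

(2) Integrate \eqref{second} over $t\in(0,1]$ and use \eqref{grad}. Since $\kappa\le\beta<1$,
\[
 \int_0^1\|LT_\eps g_t\|_\infty\dif t\lesssim\eps^{(\kappa-1)/\alpha}+\eps^{(\beta-1)/\alpha}\lesssim\eps^{(\kappa-1)/\alpha},
 \qquad\int_0^1\|g_t\|_\infty\dif t\lesssim1 .
\]
For $t>1$, apply part (1) at time $\frac12$ to $P_{t-1/2}h$. By \eqref{decay}, this gives $\sM_\kappa(g_t)\le\sM_\beta(g_t)\lesssim\e^{-\lambda t}$. \qed

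\subsection{Proof of Lemma \ref{average}}

\emph{Step 1: the free random walk.} We claim that
\begin{equation}\label{free}
 \|\Pi^mF\|_V+(m\eta)^{1/\alpha}\|\nabla\Pi^mF\|_V\lesssim a(m\eta),\qquad1\le m\le1/\eta .
\end{equation}
Let $\mathsf b$ be a binomial random variable with parameters $j$ and $\pi$. Then $\E(\mathsf b+1)^{-1}\le(\pi(j+1))^{-1}$. Convolution operators commute, so Lemma~\ref{noise}(b) gives
\[
 \Pi^{2j}=\E\bigl[(\Pi')^{j-\mathsf b}\,T_{\mathsf b\eta}\bigr].
\]
By admissibility, $a(\mathsf b\eta)\le a(j\eta)(j+1)/(\mathsf b+1)$. Hence $\|\Pi^{2j}F\|_V\lesssim a(j\eta)$. Using admissibility again, $\|\Pi^mF\|_V\lesssim a(m\eta)$ for $0\le m\le1/\eta$.

Next, $\|\nabla\Pi T_{i\eta}f\|_V\lesssim((i+1)\eta)^{-1/\alpha}\|f\|_V$ for $0\le i\le1/\eta$. This follows from Lemma~\ref{noise}(b) if $i=0$, and from \eqref{kernel} if $i\ge1$. The same expansion and Jensen's inequality give
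\[
 \|\nabla\Pi^mf\|_V\lesssim(m\eta)^{-1/\alpha}\|f\|_V,
\]
first for odd $m$ and then for all $1\le m\le1/\eta$. Writing $\Pi^mF=\Pi^{\lceil m/2\rceil}\Pi^{\lfloor m/2\rfloor}F$ proves \eqref{free}.

\emph{Step 2: comparison of consecutive scales.} The case $n=0$ is trivial, so let $n\ge1$. Let $\Phi^m$ be the $m$-fold iterate of $\Phi_\eta$. For $1\le m\le n\wedge\eta^{-1}$ define
\[
 e_m=\E\bigl[(\Pi^mF)(\Phi^m(Y_{n-m}))\bigr].
\]
Then $e_1=\E F(Y_n)$. Assume that $2m\le n\wedge\eta^{-1}$, and put $r=(m\eta)^{1/\alpha}$. We show that
\begin{equation}\label{scale}
 |e_m-e_{2m}|\lesssim V(x)\,r^\gamma a(m\eta).
\end{equation}

Condition on $Y_{n-2m}=y$. Let $S_1,\dots,S_m$ be the partial sums of the next $m$ scaled innovations, let $S_0=0$, and put $S^*=\max_{i\le m}|S_i|$. Set $y_i=\Phi^i(y)$. Define $z_0,\dots,z_{2m}$ by
\[
 z_i=y+\eta\sum_{l<i}b(z_l)+S_{i\wedge m}.
\]
Thus $z_i$ follows the scheme for $m$ steps and then moves without noise. With $U=z_{2m}$ and $U'=y_{2m}+S_m$, we have $e_m=\E\,\Pi^mF(U)$ and $e_{2m}=\E\,\Pi^mF(U')$.

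Since $r\le1$, \eqref{hol} implies that $|b(z)-b(z')|\lesssim r^\beta+r^{\beta-1}|z-z'|$. So $\Delta_i=z_i-y_i-S_{i\wedge m}$ satisfies $\Delta_0=0$ and
\[
 |\Delta_{i+1}|\le|\Delta_i|+C\eta r^{\beta-1}\bigl(r+S^*+|\Delta_i|\bigr).
\]
As $m\eta r^{\beta-1}=r^\gamma\le1$, Gronwall's lemma gives $|U-U'|=|\Delta_{2m}|\lesssim r^\gamma(r+S^*)$. Linear growth of $b$ gives $V(U)+V(U')\lesssim V(y)(1+S^*)$. Using both bounds in \eqref{free} and the convexity of $V$, we get
\[
 |\Pi^mF(U)-\Pi^mF(U')|\lesssim a(m\eta)V(y)\,(1+S^*)\min\bigl\{1,\ r^\gamma(1+S^*/r)\bigr\}.
\]
By Lemma~\ref{noise}(a), $\E S^*\lesssim r$ and $\E[S^*;S^*>1]\lesssim r^\alpha\le r^\gamma$. We use the second entry of the minimum on $\{S^*\le1\}$ and the first entry on $\{S^*>1\}$. The conditional expectation is then $\lesssim a(m\eta)V(y)r^\gamma$. Proposition~\ref{ergY} gives \eqref{scale}.

\emph{Step 3: summation.} Let $2^J$ be the largest power of two not exceeding $n\wedge\eta^{-1}$. By \eqref{free}, Proposition~\ref{ergY} and admissibility, $|e_{2^J}|\lesssim V(x)a(n\eta\wedge1)$. The sum of \eqref{scale} over $m=1,2,\dots,2^{J-1}$ is $\lesssim V(x)I(a)$. This proves the first assertion. The second follows on taking $x=0$ and letting $n\to\infty$. \qed

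\appendix

\section{Proofs of Propositions \ref{ergX} and \ref{ergY}, and of Lemma \ref{noise}}\label{app:A}

\begin{proof}[Proof of Proposition \ref{ergX}]
We first check that $X_t$ has a density for $t>0$. Let $\ell_\eps=\law(X_{t-\eps})*q_\eps$. For $|f|\le1$,
\[
 |\ell_\eps(f)-\ell_{2\eps}(f)|\le\|\nabla T_\eps f\|_\infty\,\E\int_{t-2\eps}^{t-\eps}|b(X_s)|\dif s\le C_{t,x}\,\eps^{1-1/\alpha}.
\]
So the absolutely continuous measures $\ell_{2^{-j}}$ converge in total variation. Their limit is $\law(X_t)$.

For regular $h$, It\^o's formula gives
\[
 P_th(x)-P_t^\delta h(x)=\E\int_0^t\bigl((b-b^\delta)\cdot\nabla P^\delta_{t-s}h\bigr)(X_s)\dif s .
\]
The gradients are bounded uniformly in $\delta$ by Lemma~\ref{regular}(1), whose proof did not use the present proposition. Hence the right-hand side tends to zero boundedly.

Passing to the limit in Lemma~\ref{regular}(1), we obtain $W_1(P_t(x,\cdot),P_t(y,\cdot))\lesssim\e^{-\lambda t}|x-y|$. Banach's fixed point theorem, on the probability measures with finite first moment, yields $\mu$ and the stated convergence. Convergence from every starting point implies uniqueness. Finally, $\mu=\mu P_1$ is absolutely continuous.
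\end{proof}

In all three cases $\xi$ has a bounded symmetric density $\mathsf k$ with
\begin{equation}\label{tail}
 \mathsf k(z)\asymp|z|^{-d-\alpha}\qquad\text{for large }|z| .
\end{equation}
Its distributional gradient is a measure with $\int V\dif|\nabla\mathsf k|<\infty$.

\begin{proof}[Proof of Proposition \ref{ergY}]
For small $\eta$, \eqref{diss} and $|b|\lesssim V$ give $(V\circ\Phi_\eta)^2\le(1-\theta_1\eta)V^2+C\eta$. By symmetry and \eqref{tail},
\[
 \Pi V-V\lesssim\E\min\bigl\{|\eta^{1/\alpha}\xi|^2,\ |\eta^{1/\alpha}\xi|\bigr\}\lesssim\eta .
\]
Therefore $QV\le(1-\theta_1\eta/2)V+C\eta$, and the moment bounds follow.

If $y$ ranges over a ball, then $\Phi_\eta(y)$ stays bounded. By \eqref{tail}, the densities of $Q(y,\cdot)$ then have a common positive lower bound on some distant ball. Harris' theorem \cite{HM} states that such a Lyapunov inequality, together with a minorisation on the sublevel sets of $V$, implies a unique invariant measure and convergence in the $V$-weighted total variation norm. The measure $\mu_\eta=\mu_\eta Q$ is absolutely continuous.
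\end{proof}

\begin{proof}[Proof of Lemma \ref{noise}]
(a) Truncate the summands at the level $u$. They remain centred by symmetry. Kolmogorov's inequality bounds the probability by
\[
 m\,\Pp(|S_1|>u)+mu^{-2}\,\E\bigl[|S_1|^2;|S_1|\le u\bigr]\lesssim m\eta u^{-\alpha}.
\]
Only symmetry and the bound $\Pp(|\xi|>u)\lesssim u^{-\alpha}$ were used.

(b) The gradient bound follows from $\int V\dif|\nabla\mathsf k|<\infty$ by scaling. By \eqref{tail}, $\mathsf k*\mathsf k$ is continuous, positive and $\gtrsim|z|^{-d-\alpha}$ at infinity. So $\mathsf k*\mathsf k\ge\pi q_1$ for some $\pi\in(0,1)$. The density $(\mathsf k*\mathsf k-\pi q_1)/(1-\pi)$ is symmetric and satisfies the tail bound used in (a).

(c) Put $\delta=(\tau/\eta)^{1/\alpha}\ge1$. By scaling, it suffices to prove that
\[
 |\E f(\xi)-\E f(Z_1)|\lesssim\delta^{-\alpha(1+p)}
 \quad\text{if }\|\nabla^jf\|_\infty\le\delta^{-j}\text{ for }1\le j\le4 .
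\]
Splitting $\nu$ at $|z|=\delta$ gives $\|L\phi\|_\infty\lesssim\delta^{1-\alpha}\|\nabla\phi\|_\infty+\delta^{2-\alpha}\|\nabla^2\phi\|_\infty$. Applying this twice, we find $\|L^2f\|_\infty\lesssim\delta^{-2\alpha}$. Hence
\[
 \E f(Z_1)=f(0)+Lf(0)+O(\delta^{-2\alpha}).
\]
The law of $\widetilde Z/\sigma$ is the restriction of $\nu$ to $\{|z|>1/\sigma\}$, and $\int_{|z|\le1/\sigma}zz^\top\nu(\mathrm dz)=\varsigma^2I_d$. By symmetry and Taylor's formula,
\begin{equation}\label{small}
 f(0)+Lf(0)=\E f(\widetilde Z/\sigma)+\tfrac12\varsigma^2\Delta f(0)+O(\|\nabla^4f\|_\infty).
\end{equation}
For (P) the error is therefore $O(\delta^{-2})$, as required. For (G),
\[
 \E f(\xi)=\E f(\widetilde Z/\sigma)+\tfrac12\varsigma^2\,\E\Delta f(\widetilde Z/\sigma)+O(\delta^{-4}).
\]
By symmetry, $|\E\Delta f(\widetilde Z/\sigma)-\Delta f(0)|\lesssim\E\min\{\delta^{-4}|\widetilde Z|^2,\delta^{-2}\}\lesssim\delta^{-2-\alpha}$. So the error is $O(\delta^{-2\alpha})$.
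\end{proof}

\section{Exact rates: proof of Theorem \ref{lower}}\label{app:B}

Let $e_1,\dots,e_d$ be the standard basis of $\rd$. For $z>0$ put $\varphi(z)=\E\exp(\iu z^{1/\alpha}\langle\xi,e_1\rangle)$. For (P), \eqref{small} gives $\varphi(z)=1-z+\frac12\varsigma^2z^{2/\alpha}+O(z^{4/\alpha})$. Consequently, as $z\downarrow0$,
\begin{equation}\label{expansion}
 \log\varphi(z)=-z+c_0z^{1+p}+o(z^{1+p}),\qquad
 \psi(z):=\frac{z\varphi(z)}{1-\varphi(z)}=1+c_1z^p+o(z^p).
\end{equation}
Here $(c_0,c_1)$ equals $(0,-\frac12)$ for (S), $(\frac12\varsigma^2,\frac12\varsigma^2)$ for (P), and $(-\frac12,-1)$ for (G). Fix $z_0\in(0,1]$ such that
\begin{equation}\label{z0}
 \frac12\le\frac{\psi(z)-1}{c_1z^p}\le2,\qquad0<z\le z_0 .
\end{equation}

\subsection{The case $p_\kappa>p$: the Ornstein--Uhlenbeck process}

We extend the computation in \cite[Appendix B]{CDSX}. For $b(x)=-x$ we have $\mu(\cos x_1)=\e^{-1/\alpha}$. The measure $\mu_\eta$ is the law of $\eta^{1/\alpha}\sum_{j\ge0}(1-\eta)^j\xi_{j+1}$. By \eqref{expansion},
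\[
 \log\mu_\eta(\cos x_1)=\sum_{j\ge0}\log\varphi\bigl(\eta(1-\eta)^{\alpha j}\bigr)
 =-\frac1\alpha-\frac{\alpha-1}{2\alpha}\,\eta+\frac{c_0}{\alpha(1+p)}\,\eta^p+o(\eta^p).
\]
In each of the three cases the total coefficient of $\eta^p$ is nonzero. Hence $\cW_\kappa(\mu,\mu_\eta)\ge W_1(\mu,\mu_\eta)\gtrsim\eta^p$ for small $\eta$. This proves both parts of the theorem.

\subsection{The case $p_\kappa\le p$: lacunary drifts}

If $\beta>0$, let $\Lambda=\{4,8,16,\dots\}$. If $\beta=0$, let $\Lambda$ consist of a single element of this set, to be chosen below. Define
\[
 A(u)=\sum_{k\in\Lambda}k^{-\beta}\cos ku,\qquad b(x)=-x+A(x_1)e_1 .
\]
For $0<a<1$, summation over powers of two gives $\sum_kk^{-a}\min\{2,k|u|\}\lesssim|u|^a$. So every sine or cosine series over powers of two, with coefficients bounded by $k^{-a}$, has norm $\|\cdot\|_a\lesssim1$. In particular, $\|A\|_\beta\lesssim1$. Thus $b$ satisfies Assumption A with constants independent of $\Lambda$.

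\begin{lemma}\label{fourier}
Let $m_\eta(l)=\mu_\eta(\e^{\iu lx_1})$. If $k\in\Lambda$, $\eta\le\eta_0$ and $\eta k^\alpha\le z_0$, then
\[
 m_\eta(k)=\tfrac\iu2\,k^{-\gamma}\bigl(\psi(\eta k^\alpha)+O(k^{1-\alpha})\bigr).
\]
\end{lemma}

\begin{proof}
Let $l\ge k/4$. Then $T_\eps\e^{\iu lx_1}=\e^{-\eps l^\alpha}\e^{\iu lx_1}$, and
\[
 T_\eps(x_1\e^{\iu lx_1})=\e^{-\eps l^\alpha}(x_1+\iu\alpha\eps l^{\alpha-1})\e^{\iu lx_1}.
\]
Since $\eta k^\alpha\le1$, both functions have $\|\cdot\|_V\lesssim(1+(\eps+\eta)k^\alpha)^{-1}$. This bound is admissible, and $\gamma<\alpha$. Lemma~\ref{average} and complex conjugation give
\begin{equation}\label{fdecay}
 |m_\eta(l)|+|m_\eta'(l)|\lesssim k^{-\gamma},\qquad|l|\ge k/4 .
\end{equation}

Put $\omega=k\eta\le k^{1-\alpha}$, $k'=k-\omega$ and $w=\e^{\iu\omega A}-1-\iu\omega A$. Invariance of $\mu_\eta$ gives
\[
 m_\eta(k)=\varphi(\eta k^\alpha)\,\mu_\eta\bigl(\e^{\iu k'x_1}\e^{\iu\omega A(x_1)}\bigr).
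\]
This can be rewritten as
\begin{equation}\label{stat}
 \frac{\eta k^\alpha}{\psi(\eta k^\alpha)}\,m_\eta(k)
 =\bigl(m_\eta(k')-m_\eta(k)\bigr)+\iu\omega\,\mu_\eta\bigl(A\e^{\iu k'x_1}\bigr)+\mu_\eta\bigl(w\e^{\iu k'x_1}\bigr).
\end{equation}
The first term on the right is $O(\omega k^{-\gamma})$ by \eqref{fdecay}.

In the second term,
\[
 \mu_\eta\bigl(A\e^{\iu k'x_1}\bigr)=\frac12\sum_{l\in\Lambda}l^{-\beta}\bigl(m_\eta(k'+l)+m_\eta(k'-l)\bigr).
\]
All these frequencies have modulus at least $k/4$, except $k'-k=-\omega$. For this one, $m_\eta(-\omega)=1+O(\omega)$, since $\mu_\eta(V)\lesssim1$. As $\omega k^{-\beta}\le k^{-\gamma}$, the right-hand side equals $\frac12k^{-\beta}+O(k^{-\gamma})$.

For the third term, note that $\|w\|_\beta\lesssim\omega^2$. Replace $w$ by its mollification at the scale $1/k$ and integrate by parts once in $x_1$. This gives
\[
 \|T_\eps(w\e^{\iu k'x_1})\|_\infty\lesssim\omega^2\min\bigl\{1,\ k^{-\beta}+k^{-1}\eps^{-1/\alpha}\bigr\}
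 \lesssim\omega^2k^{-\beta}(\eps+\eta)^{-\beta/\alpha}.
\]
Since $\gamma>\beta$, Lemma~\ref{average} bounds the third term by $C\omega^2k^{-\beta}\le C\omega k^{-\gamma}$.

Altogether, the right-hand side of \eqref{stat} equals $\frac\iu2\eta k^{1-\beta}(1+O(k^{1-\alpha}))$. The function $\psi$ is bounded on $(0,z_0]$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} for $p_\kappa\le p$]
Keep $b$ and $k$ fixed, and let the step size tend to zero in Lemma~\ref{fourier}. By Theorem~\ref{main}(2), $\mu(\e^{\iu kx_1})=\frac\iu2k^{-\gamma}(1+O(k^{1-\alpha}))$. Hence
\begin{equation}\label{diff}
 (\mu_\eta-\mu)(\sin kx_1)=\tfrac12k^{-\gamma}\bigl(\psi(\eta k^\alpha)-1+O(k^{1-\alpha})\bigr).
\end{equation}
Fix $\chi$ with $\frac1{2\alpha-1}<\chi<\frac1\alpha$. If $\kappa>0$, let $\Lambda_\eta$ be the set of powers of two in $[\eta^{-\chi},(z_0/\eta)^{1/\alpha}]$. If $\kappa=0$, let $\Lambda_\eta$ contain only the largest of these. If $\beta=0$, choose $\Lambda=\Lambda_\eta$.

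Uniformly in $k\in\Lambda_\eta$,
\[
 \frac{k^{1-\alpha}}{(\eta k^\alpha)^p}\le\frac{k^{1-2\alpha}}\eta\le\eta^{\chi(2\alpha-1)-1}\longrightarrow0 .
\]
So for small $\eta$ the error term in \eqref{diff} is negligible. By \eqref{z0}, the differences \eqref{diff} with $k\in\Lambda_\eta$ all have the sign of $c_1$. The function $h_\eta(x)=\sum_{k\in\Lambda_\eta}k^{-\kappa}\sin kx_1$ satisfies $\|h_\eta\|_\kappa\lesssim1$ and
\begin{equation}\label{test}
 |(\mu_\eta-\mu)(h_\eta)|\gtrsim\eta^p\sum_{k\in\Lambda_\eta}k^{\alpha(p-p_\kappa)}\gtrsim\rho_\kappa(\eta).
\end{equation}
For the last step, keep only the largest $k$ if $p_\kappa<p$. If $p_\kappa=p$, then $\kappa>0$ and $\Lambda_\eta$ has $\gtrsim\log(1/\eta)$ elements. This proves part (1).

For part (2), let $\kappa=\beta$ and $d\ge2$. Given a function $h$ of $x_1$ with $\|h\|_\beta\lesssim1$, consider the drift
\[
 b(x)=-x+A(x_1)e_1+h(x_1)e_2 .
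\]
It satisfies Assumption A with uniform constants. The first coordinates of the SDE and of the scheme evolve autonomously. So the first marginals of $\mu$ and $\mu_\eta$ are the same as before.

The noises are centred, so invariance gives $\mu(b)=\mu_\eta(b)=0$. The second component of this identity shows that
\[
 W_1(\mu,\mu_\eta)\ge|(\mu_\eta-\mu)(x_2)|=|(\mu_\eta-\mu)(h)| .
\]
The choice $h=h_\eta$ and \eqref{test} prove the first claim of part (2).

Finally, let $\beta>0$. Then $\|h_\eta\|_\infty\lesssim\eta^{\chi\beta}$. We can therefore choose $\eta_j\downarrow0$ such that the sets $\Lambda_{\eta_j}$ are disjoint and $\sum_{i>j}\|h_{\eta_i}\|_\infty=o(\rho_\beta(\eta_j))$. Since $\max\{|u+v|,|u-v|\}\ge|v|$, we can choose signs $s_j$ inductively such that
\[
 \Bigl|(\mu_{\eta_j}-\mu)\Bigl(\sum_{i\le j}s_ih_{\eta_i}\Bigr)\Bigr|\ge\bigl|(\mu_{\eta_j}-\mu)(h_{\eta_j})\bigr| .
\]
The function $h=\sum_js_jh_{\eta_j}$ has $\|h\|_\beta\lesssim1$. The corresponding drift satisfies $W_1(\mu,\mu_{\eta_j})\gtrsim\rho_\beta(\eta_j)$ for all large $j$.
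\end{proof}

\end{document}
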